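\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\eps}{\epsilon}
\newcommand{\aas}{a.a.s.\ }

\title{Universal critical periods in the evolution\\ of random graphs with excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A(n,M)$ be a uniformly random graph with $n$ labeled vertices and $M$ edges from a proper minor-closed class $\A$. For planar graphs, Kang and {\L}uczak discovered two critical periods, at $M=n/2+O(n^{2/3})$ and at $M=n+O(n^{3/5})$. We prove that this picture is universal. It holds whenever $\A$ is closed under adding bridges and cycle components. This includes the $H$-minor-free graphs for every 2-connected $H$ other than a cycle, and the graphs on any surface. We determine the giant component, its complement, its excess and its core to first order in the whole supercritical range $M\le n+o(n)$. The class affects the answers through a single constant. We also prove the Giant Conjecture of Kang and {\L}uczak for sublinear excess, and their conjecture that the chromatic number of the random planar graph reaches four at $M=n+\Theta(n^{7/9})$.
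\end{abstract}

\section{Introduction}

Since the paper of McDiarmid, Steger, and Welsh~\cite{MSW}, random graphs from minor-closed classes have been studied in two ways. Generating functions give very precise results for particular classes, such as the enumeration of planar graphs by Gim\'enez and Noy~\cite{GN} and of graphs of fixed genus by Chapuy {\it et al.}~\cite{CFGMN}. Combinatorial arguments give less, but apply to classes which cannot be enumerated. For instance, Norine {\it et al.}~\cite{NSTW} bounded the size of every proper minor-closed class, and McDiarmid~\cite{McD} described the components of a random graph from any class whose excluded minors are 2-connected.

For these general classes little is known about the \emph{evolution}, that is, about how the random graph changes with its number of edges $M$. The model for such a study is the uniform random graph $G(n,M)$. If $M=n/2+s$ and $n^{2/3}\ll s\ll n$, then \aas (with probability tending to one) its largest component has $(4+o(1))s$ vertices~\cite{ER,Bol,L}. {\L}uczak and Pittel~\cite{LP} showed that the largest tree of a random forest has only $(2+o(1))s$ vertices.

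Kang and {\L}uczak~\cite{KL} proved that the random planar graph first follows the forest, and then passes through a second critical period at $M=n+O(n^{3/5})$. They described it for $M-n\ll n^{2/3}$. Kang, Mo{\ss}hammer, and Spr\"ussel~\cite{KMS} treated orientable surfaces and reached $M-n\ll n/(\log n)^{2/3}$, where they found the order of magnitude of the number of vertices outside the giant component. Kang and Missethan studied the weakly supercritical phase for outerplanar graphs~\cite{KM1} and for certain classes with a known asymptotic number of cubic members~\cite{KM2}. Noy, Ravelomanana, and Ru\'e~\cite{NRR} analyzed the first critical window. All these results rest on the enumeration of cubic graphs in the class. Such an enumeration is not available for, say, the $K_7$-minor-free graphs.

We show that it is not needed. Call a non-empty class $\A$ \emph{admissible} if it is minor-closed, does not contain all graphs, and is closed under the following two operations:
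\begin{itemize}
\item joining two vertices from different components by an edge;
\item adding a cycle of any length as a new component.
\end{itemize}
A class is admissible if every component of every excluded minor is 2-connected and is not a cycle. So the $K_p$-minor-free graphs for $p\ge4$, the graphs of tree-width at most $p$ for $p\ge2$, the outerplanar graphs and the linklessly embeddable graphs form admissible classes. So do the graphs embeddable in a fixed surface, orientable or not.

Let $a(n,M)$ be the number of graphs in $\A$ on $[n]=\{1,\dots,n\}$ with $M$ edges. Let $A(n,M)$ be a uniformly random one, and let $L_i$ be the number of vertices in its $i$-th largest component. We attach to $\A$ a constant $\kappa>0$ and, for $M>n/2$, define $r\in(0,n)$ as the unique solution of
\begin{equation}\label{eq:r}
M-n+\frac r2=\kappa\,\frac{n-r}{r^{2/3}}\,.
\end{equation}
Our main result, Theorem~\ref{thm:main}, holds for every admissible class whenever $M-n/2\gg n^{2/3}$ and $M\le n+o(n)$. It states that \aas
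$$L_1=(1+o(1))(n-r),\qquad n-L_1=(1+o(1))r,$$
that the excess of the largest component is asymptotic to either side of \eqref{eq:r}, and that $L_2$ is of order $r^{2/3}$. Solving \eqref{eq:r} gives three regimes.
\begin{itemize}
\item If $M=n/2+s$ with $s\gg n^{2/3}$ and $n-M\gg n^{3/5}$, then $L_1\sim2s$ and $n-L_1\sim2(n-M)$. The excess is $(2\kappa+o(1))s(n-2s)^{-2/3}$.
\item If $M=n+cn^{3/5}$, then $n-L_1\sim xn^{3/5}$, where $c+x/2=\kappa x^{-2/3}$.
\item If $M=n+t$ with $n^{3/5}\ll t\ll n$, then $n-L_1\sim(\kappa n/t)^{3/2}$.
\end{itemize}
For $t\ge n^{2/3}$ the last formula goes beyond \cite{KL,KMS} already for planar graphs.

Two conjectures were stated in~\cite{KL}. The Giant Conjecture concerns a random planar graph with $k$ vertices and $k+\ell$ edges, $\ell\le k$, in which every component has at least two cycles. It asserts that such a graph consists of one giant component and a bounded number of components of size $\Theta(k/\ell)$. It was proved there for $\ell=O(k^{1/3})$. Theorem~\ref{thm:giant} proves it for all $1\ll\ell\ll k$, in every admissible class closed under disjoint unions. The second conjecture places the threshold for chromatic number four at $M=n+\Theta(n^{7/9})$. Theorem~\ref{thm:chi} confirms this and gives the limiting probability: on every surface,
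$$\pr\big(\chi(A(n,M))\le3\big)\to\exp\big(-\tfrac16(c/\kappa)^{9/2}\big)\qquad\text{if } M-n\sim cn^{7/9},\ c>0.$$

The next section outlines the argument. In Section~\ref{sec:cubic} we construct $\kappa$ from the cubic graphs in $\A$. Section~\ref{sec:complex} deals with graphs of positive excess, and Section~\ref{sec:evol} with the evolution of $A(n,M)$.

\section{Idea of the proof}

The \emph{excess} of a graph is its number of edges minus its number of vertices. A graph is \emph{complex} if all its components have positive excess. The \emph{core} is the maximal subgraph of minimum degree at least two. In a complex core, the vertices of degree at least three are the \emph{branch vertices}. A \emph{thread} is a path between branch vertices, possibly closed, whose inner vertices have degree two. Replacing each thread by an edge gives a multigraph, the \emph{kernel}.

As in~\cite{cycle,KL}, we split a graph into its complex part and the rest, and we build the complex part from its kernel. Admissibility allows us to add pendant trees, tree components and unicyclic components freely. So a graph lies in $\A$ if and only if the core of its complex part does.

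There are two obstacles. First, we know nothing about the number of possible kernels. Using separators, we show that it has an exponential growth rate, which is not changed by a small proportion of exceptional vertices and edges. This counts the complex graphs of excess $\ell$ up to a factor $e^{o(\ell)}$.

Second, beyond the second critical period this error is far larger than the effects we want to see. We therefore do not try to improve the estimate itself. We find the \emph{ratios} of neighboring terms instead, by inserting and removing pendant cycles. The idea of getting a ratio limit theorem from an exponential estimate and a frequent local pattern goes back to Kesten~\cite{Kesten}. It was used for graph classes in~\cite{BCR,McD}, and pendant patterns were introduced in~\cite{MSW}. Here the patterns have unbounded size, and their number is proportional to the excess rather than to the number of vertices.

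From now on $\A$ is a fixed admissible class. We use three results on minors.
\begin{itemize}
\item[(F1)] $\A$ has finitely many excluded minors~\cite{RS}. Let $h$ bound their numbers of vertices.
\item[(F2)] $\A$ has at most $C^vv!$ graphs on $[v]$, for some constant $C$~\cite{NSTW}.
\item[(F3)] Every graph in $\A$ on $v$ vertices has $O(\sqrt v)$ vertices whose removal leaves components with at most $2v/3$ vertices~\cite{AST}. By the usual iteration, for each $K$ it has $O(v/\sqrt K)$ vertices whose removal leaves components with at most $K$ vertices.
\end{itemize}

The \emph{weight} of a family of unlabeled graphs, possibly carrying markings, is the sum of $1/\aut(G)$ over its members. For graphs on $v$ vertices it equals the number of labeled versions divided by $v!$. The weight of all marked versions of $G$ is the number of markings divided by $\aut(G)$.

The letters $C$ and $c$ denote positive constants which may change from line to line. We write $X=O_p(x)$ if $X/x$ is tight, and $X=\Theta_p(x)$ if $x/X$ is tight as well. A \emph{cactus} will mean a graph whose cycles are vertex-disjoint. Any cactus can be added to any graph in $\A$ as a new component.

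\section{Cubic graphs}\label{sec:cubic}

\subsection{Skeletons}

The class $\A$ need not be closed under subdivision, but long threads can always be made longer. Put $D=h+3$. Call a thread \emph{long} if it has at least $D$ inner vertices, and \emph{short} otherwise.

\begin{lemma}\label{lem:thread}
If a complex core $G$ lies in $\A$ and $G'$ is obtained by subdividing an edge of a long thread, then $G'\in\A$.
\end{lemma}

\begin{proof}
Suppose that $G'$ contains a model of an excluded minor $H$. Consider the inner vertices of the lengthened thread. If one of them is not used by the model, or two consecutive ones lie in the same branch set, then $H$ is a minor of $G$. Otherwise each of them, except possibly the first and the last, is a whole branch set. This gives at least $D>h$ branch sets, which is impossible.
\end{proof}

A \emph{skeleton} is a complex core in $\A$ all of whose long threads have exactly $D$ inner vertices. By Lemma~\ref{lem:thread}, the complex cores in $\A$ are exactly the graphs obtained from skeletons by lengthening long threads.

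Let $S$ be a skeleton of excess $\ell$ with $v(S)$ vertices and $b(S)$ long threads. Its \emph{defect} is $d(S)=3\ell-b(S)$. If $\Delta$ is the sum of $\deg x-3$ over the branch vertices $x$, then the kernel has $2\ell-\Delta$ vertices and $3\ell-\Delta$ edges. Hence $d(S)$ equals $\Delta$ plus the number of short threads, and $v(S)\le(3D+2)\ell$. We call $S$ \emph{perfect} if $d(S)=0$, that is, if its kernel is cubic and all its threads are long.

Let $\sigma(\ell,d)$ be the weight of the skeletons with excess $\ell$ and defect $d$. By (F2),
\begin{equation}\label{eq:small}
\sum_d\sigma(\ell,d)\le C^\ell.
\end{equation}

\subsection{The growth constant}

\begin{theorem}\label{thm:cubic}
There is $\gamma\in(0,\infty)$ such that $\sigma(\ell,0)^{1/\ell}\to\gamma$. Moreover, for every $\eps>0$ there is $\delta>0$ such that
$$\sum_{d\le\delta\ell}\sigma(\ell,d)\le(\gamma+\eps)^\ell$$
for all large $\ell$.
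\end{theorem}

\begin{proof}
The \emph{type} of a connected graph is the set of its connected minors with at most $h$ vertices. The number $N$ of types is finite. Call a type \emph{repeatable} if $\A$ contains a disjoint union of $h$ graphs of this type. Then $\A$ contains every disjoint union of graphs of this type. Indeed, an excluded minor of such a union has at most $h$ components, all belonging to the type, so it would also be a minor of the first union.

Let $\theta_i$ be the weight of the connected perfect skeletons of excess $i$ whose type is repeatable. Put $\gamma=\limsup\theta_i^{1/i}$. This is finite by \eqref{eq:small}.

\emph{Lower bound.} Fix $i$ with $\theta_i>0$, and a repeatable type which contributes $\theta\ge\theta_i/N$ to $\theta_i$. Take a sequence $S_1,\dots,S_m$ of skeletons counted by $\theta$. For each $j<m$ choose a thread of $S_j$ and a thread of $S_{j+1}$, never choosing a thread twice. Turn each chosen thread into two long threads with a common new end, and join the two new vertices by a long thread.

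The result is a connected perfect skeleton of excess $\ell=m(i+1)-1$. It lies in $\A$ by repeatability, Lemma~\ref{lem:thread} and admissibility. The sequence can be recovered from the $m-1$ joining threads and a direction. So the skeletons obtained have weight at least
$$\frac{\theta^m}{2\binom{3\ell}{m-1}}\ge\frac12\Big(\frac{\theta}{3e(i+1)}\Big)^m.$$
To reach the remaining values of $\ell$, add as a new component a fixed perfect cactus of excess at most $i+1$. This costs a bounded factor. Letting first $m\to\infty$ and then $i\to\infty$ along a suitable sequence, we get $\liminf\sigma(\ell,0)^{1/\ell}\ge\gamma$. When the $S_j$ are \emph{dumbbells} (two long loops joined by a long thread), the construction produces cacti, whose types are repeatable. This shows that $\gamma>0$.

\emph{Upper bound.} Fix $\eps>0$, so that $\theta_i\le C_\eps(\gamma+\eps)^i$ for all $i$. Let $\delta>0$ be small. By \eqref{eq:small}, the skeletons of excess $\ell$ with $q$ components have weight at most $C^\ell/q!$. So we may ignore those with more than $\delta\ell$ components.

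Let $S$ be one of the others, with $d(S)\le\delta\ell$. Let $U$ consist of the branch vertices of degree at least four, the ends of the short threads, and $\delta\ell$ further branch vertices at most, chosen by (F3) so that each component of the kernel minus $U$ has at most $K=O(\delta^{-2})$ vertices. The degrees of the vertices in $U$ add up to $O(\delta\ell)$.

Each component of the kernel minus $U$ gives a \emph{piece} of $S$, formed by its vertices and the inner vertices of all threads incident with them. A piece has at most $3K$ leaves. Each leaf has one neighbor in $U$, and no other edges leave the piece. There are $O(\delta\ell)$ pieces and $O(\delta\ell)$ leaves in total.

The \emph{closure} of a piece is obtained by joining each leaf by an edge to a new cycle with $D+1$ vertices. It is a connected perfect skeleton of excess at most $2K$. The disjoint union of all closures lies in $\A$, so at most $hN$ of them have a type which is not repeatable. We stop regarding the corresponding pieces as pieces. For large $\ell$, only $O(\delta\ell)$ vertices of $S$ lie outside the remaining pieces, and the excesses of their closures add up to $\ell+O(\delta\ell)$.

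Contract each remaining piece to a vertex. This gives a graph $H\in\A$ with $q=O(\delta\ell)$ vertices. The skeleton is determined by $H$, the pieces, and the outside neighbor of each leaf. Given $H$, there are at most $3K$ choices for that neighbor.

A piece can be recovered from its closure by marking the added loops, and each added loop doubles the number of automorphisms. So the pieces with $s$ leaves and a repeatable closure of excess $i$ have weight at most $(6i)^s\theta_i\le(12K)^s\theta_i$.

To bound the total weight, number the vertices of $H$ and divide by $q!$. By (F2), the choice of $H$ then contributes at most $C^q$. For each vertex of $H$ we decide whether it is a piece and, if so, choose $i$ and $s$; there are $O(K^2)$ options. Altogether the weight is at most
$$(C_\eps K)^{O(\delta\ell)}(\gamma+\eps)^{\ell+O(\delta\ell)}.$$
Since $\delta\log K\to0$ as $\delta\to0$, this is below $(\gamma+2\eps)^\ell$ for small $\delta$. Both assertions follow.
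\end{proof}

The constant in \eqref{eq:r} is
$$\kappa=\gamma^{2/3}/3.$$
For planar graphs, $\gamma$ is the square of the growth constant of the weighted cubic multigraphs in~\cite{KL}. Euler genus is additive over components, so a connected graph on a surface has a repeatable type only if it is planar. Therefore all surfaces have the same $\kappa$. For orientable surfaces this is known from the enumeration in~\cite{FKMS}.

\section{Graphs with positive excess}\label{sec:complex}

Let $f(k,\ell)$ be $e^{-k}/k!$ times the number of complex graphs in $\A$ on $[k]$ with $k+\ell$ edges; in particular $f(0,0)=1$. Let $G_{k,\ell}$ be a uniformly random such graph. Unless we say otherwise, asymptotics in this section refer to
\begin{equation}\label{eq:limit}
\ell\to\infty,\qquad \ell/k\to0.
\end{equation}
Since the sequence $(k,\ell)$ is arbitrary, the estimates are uniform in this range. We put
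$$\Gamma=(\kappa k/\ell)^{3/2}=\gamma\,(k/3\ell)^{3/2}.$$

\subsection{Fixed skeleton}

There are $jk^{k-j-1}$ forests on $[k]$ with $j$ given roots. For $1\le j\le k$ let
\begin{equation}\label{eq:tau}
\tau_k(j)=\frac{jk^{k-j-1}e^{-k}}{(k-j)!}=\frac{j}{k^{3/2}}\cdot\frac{k^{k+1/2}e^{-k}}{k!}\cdot\frac{(k)_j}{k^j},
\end{equation}
and let $\tau_k(j)=0$ for $j>k$. Let $B(m,b)=\binom{m+b-1}{m}$ be the number of ways to write $m$ as an ordered sum of $b$ non-negative integers.

By the orbit-stabilizer theorem, the cores with $j$ vertices and skeleton $S$ have weight $B(j-v(S),b(S))/\aut(S)$. Therefore
\begin{equation}\label{eq:f}
f(k,\ell)=\sum_{S}\frac{\phi_k(v(S),b(S))}{\aut(S)},\qquad
\phi_k(v,b)=\sum_{j\ge v}B(j-v,b)\,\tau_k(j),
\end{equation}
where $S$ runs over the skeletons of excess $\ell$. We abbreviate $\phi_k(v(S),b(S))$ to $\phi_k(S)$. The terms of \eqref{eq:f} are proportional to the joint law of the skeleton and the core size of $G_{k,\ell}$.

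\begin{lemma}\label{lem:phi}
Let $b=\Theta(\ell)$ and $1\le v=O(\ell)$.
\begin{itemize}
\item[(i)] If $j$ is chosen with probability proportional to its term in $\phi_k(v,b)$, then $j/\sqrt{bk}\to1$ in $L^p$ for every fixed $p$.
\item[(ii)] $\phi_k(v,b)=k^{-1}(ek/b)^{b/2}e^{o(\ell)}$.
\item[(iii)] For bounded integers $v',b'$ we have $\phi_k(v+v',b+b')\sim(k/b)^{b'/2}\phi_k(v,b)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g(j)$ be the $j$-th term and $J=\sqrt{bk}$, so that $v,b\ll J\ll k$. The ratio
$$\frac{g(j+1)}{g(j)}=\Big(1+\frac{b-1}{j-v+1}\Big)\Big(1+\frac1j\Big)\Big(1-\frac jk\Big)$$
decreases with $j$. At $j=xJ$ its logarithm is $(1/x-x+o(1))b/J$, uniformly for $x$ in compact subsets of $(0,\infty)$. Thus $g$ drops by a factor $e^{-c_\eps b}$ between $(1\pm\eps/2)J$ and $(1\pm\eps)J$, and further out it decays geometrically with rate at least $c_\eps b/J$. This proves (i), and shows that $\phi_k(v,b)=Jg(\lfloor J\rfloor)e^{o(b)}$.

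For $j=\lfloor J\rfloor$ we have $B(j-v,b)=J^{b-1}(e/b)^be^{o(b)}$. By \eqref{eq:tau}, $\tau_k(j)=Jk^{-3/2}e^{-b/2+o(b)}$. This gives (ii).

Both sums in (iii) are concentrated on $j\sim J$, where the ratio of their terms is asymptotic to $(J/b)^{b'}$.
\end{proof}

For upper bounds we use Laplace transforms. Let $T(x)=xe^{T(x)}$ be the generating function of rooted trees. For $\lambda>0$ put $u=T(e^{-1-\lambda})$. Then $u-\log u=1+\lambda$, so
\begin{equation}\label{eq:u}
1-u=\sqrt{2\lambda}\,\big(1+O(\sqrt\lambda)\big)\qquad\text{as }\lambda\to0.
\end{equation}
Since $\sum_k\tau_k(j)e^{-\lambda k}=u^j$, we have $\sum_k\phi_k(v,b)e^{-\lambda k}=u^v(1-u)^{-b}$. Define
$$F_\ell(\lambda)=\sum_kf(k,\ell)e^{-\lambda k}.$$

\begin{lemma}\label{lem:laplace}
\begin{itemize}
\item[(i)] For every $\eps>0$ there are $C_\eps$ and $\lambda_\eps>0$ such that, for all $\ell\ge0$ and $0<\lambda\le\lambda_\eps$,
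$$F_\ell(\lambda)\le C_\eps\big(e^\eps\gamma(2\lambda)^{-3/2}\big)^\ell.$$
\item[(ii)] If $0<\lambda\le1$ and $k\ge1/\lambda$, then
$$\phi_k(v,b)\le8\lambda e^{\lambda k}(1-u)^{-b}\qquad\text{and}\qquad f(k,\ell)\le8\lambda e^{\lambda k}F_\ell(\lambda).$$
\end{itemize}
\end{lemma}

\begin{proof}
We have $F_\ell(\lambda)\le(1-u)^{-3\ell}\sum_d\sigma(\ell,d)(1-u)^d$. Bound the terms with $d\le\delta\ell$ by Theorem~\ref{thm:cubic}. By \eqref{eq:small}, the others add up to at most $C^\ell(1-u)^{\delta\ell}$, which is below $\gamma^\ell$ for small $\lambda$. Now \eqref{eq:u} gives (i).

The last two factors in \eqref{eq:tau} increase with $k$. Hence $k^{3/2}\phi_k(v,b)$ and $k^{3/2}f(k,\ell)$ are non-decreasing in $k$. So in either Laplace transform, each term with index between $k$ and $k+1/\lambda$ is at least $2^{-3/2}e^{-1}>1/8$ times the $k$-th term. This gives (ii).
\end{proof}

\subsection{Asymptotic numbers and their ratios}

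A \emph{stalked loop} of a skeleton is a long closed thread at a vertex of degree three whose other thread, the \emph{stalk}, is also long. It is a \emph{bud} if the far end of the stalk has degree three and is an end of two further, distinct long threads. Let $X(S)$ be the number of buds of $S$.

\begin{theorem}\label{thm:ratio}
Under \eqref{eq:limit} the following hold.
\begin{itemize}
\item[(i)] $f(k,\ell)=k^{-1}\Gamma^\ell e^{3\ell/2+o(\ell)}$. The skeleton of $G_{k,\ell}$ has \aas defect $o(\ell)$. The core size $j$ satisfies $j/\sqrt{3k\ell}\to1$ in $L^p$ for every fixed $p$.
\item[(ii)] $f(k-1,\ell)/f(k,\ell)=\exp\big(-(1+o(1))\,3\ell/2k\big)$.
\item[(iii)] $f(k,\ell+1)/f(k,\ell)=(1+o(1))\Gamma$. Moreover, \aas $X=(\mu+o(1))\ell$, where $\mu=3/(2\gamma)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) For the lower bound, keep only the perfect skeletons in \eqref{eq:f} and apply Theorem~\ref{thm:cubic} and Lemma~\ref{lem:phi}(ii). For the upper bound, apply Lemma~\ref{lem:laplace} with $\lambda=3\ell/2k$, for which $\gamma(2\lambda)^{-3/2}=\Gamma$.

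With the same $\lambda$, Lemma~\ref{lem:laplace}(ii) and \eqref{eq:small} show that, for every fixed $\delta>0$,
$$\pr(d(S)\ge\delta\ell)\le C^\ell(\ell/k)^{\delta\ell/2}\le(\ell/k)^{\delta\ell/3}.$$
This is smaller than any fixed power of $\ell/k$. As $j\le k$, the statement on $j$ follows from Lemma~\ref{lem:phi}(i).

(ii) By \eqref{eq:f}, the ratio is the expectation of
$$\frac{\tau_{k-1}(j)}{\tau_k(j)}=e\Big(1-\frac jk\Big)\Big(1-\frac1k\Big)^{k-j-2}=1-\frac{j^2}{2k^2}+O\Big(\frac{j^3}{k^3}+\frac1k\Big).$$
Now use (i).

(iii) Let $e$ be a long thread of a skeleton $S$. Form $S_e$ by replacing $e$ with two long threads with a common new end, and attaching a new stalked loop at this end. Then $S_e$ is a skeleton, by Lemma~\ref{lem:thread} and admissibility. The operation increases the excess by $1$, $b$ by $3$ and $v$ by $3D+2$. It preserves the defect and changes $X$ by at most $3$.

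It is a bijection from skeletons with a marked long thread to skeletons with a marked bud, and it doubles the number of automorphisms. Hence, for every function $\psi$,
\begin{equation}\label{eq:bud}
\sum_{S}\frac1{\aut(S)}\sum_{e}\psi(S_e)=2\sum_{S'}\frac{X(S')\psi(S')}{\aut(S')},
\end{equation}
where $S$ runs over the skeletons of any given excess and $S'$ over those whose excess is larger by one.

Fix a small $\eps>0$ and let $\delta>0$ be much smaller. Suppose that $S$ has excess $\ell+O(\delta\ell)$ and defect at most $\delta\ell$. Then by Lemma~\ref{lem:phi}(iii),
\begin{equation}\label{eq:up}
\sum_e\phi_k(S_e)=(1+O(\delta))\,3\ell\,(k/3\ell)^{3/2}\phi_k(S)=(1+O(\delta))\,2\mu\ell\,\Gamma\phi_k(S).
\end{equation}
Also, by (i),
\begin{equation}\label{eq:far}
f(k,\ell+i)=f(k,\ell)\,\Gamma^ie^{O(\delta^2\ell)}\qquad\text{for }|i|\le\delta\ell.
\end{equation}
For a family $\B$ of skeletons let $W(\B)=\sum_{S\in\B}\phi_k(S)/\aut(S)$.

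For $0\le i\le\delta\ell$, let $\B_i$ consist of the skeletons with excess $\ell+i$, defect at most $\delta\ell$, and $X\le(1-\eps)\mu\ell+3i$. If $S\in\B_i$, then every $S_e$ lies in $\B_{i+1}$. So \eqref{eq:bud} with $\psi=\phi_k1_{\B_{i+1}}$, together with \eqref{eq:up}, gives
$$W(\B_{i+1})\ge\frac{1-O(\delta)}{1-\eps}\,\Gamma\,W(\B_i).$$
Iterate this $\lfloor\delta\ell\rfloor$ times and use $W(\B_i)\le f(k,\ell+i)$ and \eqref{eq:far}. We obtain $W(\B_0)\le e^{-\eps\delta\ell/2}f(k,\ell)$.

Similarly, let $\B'_i$ consist of the skeletons with excess $\ell-i$, defect at most $\delta\ell$, and $X\ge(1+\eps)\mu\ell-3i$. If $S_e\in\B'_i$, then $S\in\B'_{i+1}$. So \eqref{eq:bud} with $\psi=\phi_k1_{\B'_i}$ gives
$$W(\B'_{i+1})\ge(1+\eps)(1-O(\delta))\,\Gamma^{-1}W(\B'_i).$$
As before, $W(\B'_0)\le e^{-\eps\delta\ell/2}f(k,\ell)$. Thus $X/\ell\to\mu$ in probability, and also in mean, because $X\le3\ell$.

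Finally, apply \eqref{eq:bud} with $S$ of excess $\ell$ and $\psi=\phi_k1_{\{d\le\delta\ell\}}$. The left side is $(1+O(\delta))2\mu\ell\,\Gamma f(k,\ell)$, and the right side is $(2\mu+o(1))\ell f(k,\ell+1)$. Since $\delta$ is arbitrarily small, the ratio is asymptotic to $\Gamma$.
\end{proof}

\subsection{The giant component}

We call every component of $G_{k,\ell}$ other than the largest one \emph{small}.

\begin{theorem}\label{thm:giant}
Under \eqref{eq:limit} the following hold.
\begin{itemize}
\item[(i)] The small components of $G_{k,\ell}$ have $O(k/\ell)$ vertices in expectation, and their total excess is $O_p(1)$. The probability that some component has at most $xk/\ell$ vertices is $O(x^{3/2})+o(1)$.
\item[(ii)] The core of the largest component has \aas $(1+o(1))\sqrt{3k\ell}$ vertices.
\item[(iii)] If $\A$ is closed under disjoint unions, then the number of small components converges in distribution to a Poisson variable with mean $\sum_{i\ge1}\theta_i\gamma^{-i}\in(0,\infty)$.
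\end{itemize}
\end{theorem}

\begin{proof}
(i) We use the bridge-adding argument of~\cite{MSW}. If the small components have $R$ vertices, then at least $kR/2$ pairs of vertices lie in different components. Joining such a pair gives a complex graph of excess $\ell+1$. The new edge lies in its core, since there are cycles on both sides of it. The core of $G_{k,\ell+1}$ has $O(\sqrt{k\ell})$ edges in expectation. So, by Theorem~\ref{thm:ratio},
$$\frac k2\,\E R\le O(\sqrt{k\ell})\,\frac{f(k,\ell+1)}{f(k,\ell)}=O(k^2/\ell).$$

Let $\lambda=3\ell/2k$. We claim that
\begin{equation}\label{eq:drop}
f(k-m,\ell-i)\le(2/\Gamma)^if(k,\ell)\qquad\text{for }0\le m\le k/2,\ 1\le i<\ell.
\end{equation}
For $i\le\ell/2$ this follows from Theorem~\ref{thm:ratio}(ii) and (iii). For $i>\ell/2$, Lemma~\ref{lem:laplace} and Theorem~\ref{thm:ratio}(i) bound the left side by $e^{o(\ell)}\Gamma^{-i}f(k,\ell)$, which suffices.

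Fix $x,\beta>0$. The expected number of unions of components with at most $xk/\ell$ vertices and total excess $i$ is at most
$$\sum_{m\le xk/\ell}\frac{f(m,i)f(k-m,\ell-i)}{f(k,\ell)}\le\Big(\frac2\Gamma\Big)^ie^{3\beta x/2}F_i(\beta\lambda)\le Ce^{3\beta x/2}\big(4\beta^{-3/2}\big)^i.$$
Here we used \eqref{eq:drop}, and Lemma~\ref{lem:laplace}(i) with $e^\eps=2$. Taking $\beta=4$ and recalling that $R=O_p(k/\ell)$, we see that the total excess of the small components is tight. Taking $\beta=1/x$ for small $x$ and summing over $i\ge1$ gives the last assertion.

(ii) Given the skeleton and the core size, the numbers of vertices inserted into the long threads are exchangeable. There are \aas $(3+o(1))\ell$ long threads, and by (i) only $O_p(1)$ threads lie outside the component of largest excess. This component is \aas the largest one. So it contains all but a vanishing fraction of the core.

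(iii) Now every type of a connected graph in $\A$ is repeatable. Let $f_{\rm c}(m,i)$ be the analogue of $f(m,i)$ for connected graphs. Count the components with excess at most $I$ and at most $xk/\ell$ vertices. By Theorem~\ref{thm:ratio},
$$f(k-m,\ell-i)\sim e^{-\lambda m}\Gamma^{-i}f(k,\ell)\qquad\text{for }m=O(k/\ell),\ i=O(1).$$
Since $\A$ is closed under disjoint unions, the $p$-th factorial moment of our count is therefore asymptotic to the $p$-th power of
$$\sum_{i\le I}\Gamma^{-i}\sum_{m\le xk/\ell}f_{\rm c}(m,i)e^{-\lambda m}.$$
Without the restriction on $m$, the inner sum equals the sum of $u^{v(S)}(1-u)^{-b(S)}/\aut(S)$ over the connected skeletons of excess $i$. This is asymptotic to $\theta_i(2\lambda)^{-3i/2}=\theta_i\gamma^{-i}\Gamma^i$. The restriction removes at most $e^{-3x/4}F_i(\lambda/2)=O_i(e^{-3x/4}\Gamma^i)$.

Now let $x\to\infty$ and $I\to\infty$, and use (i). The series converges because the number of small components is tight. It is positive because the dumbbell contributes to $\theta_1$.
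\end{proof}

\section{Evolution of $A(n,M)$}\label{sec:evol}

\subsection{Subcritical and critical phases}

Every graph without complex components lies in $\A$. The probability that $G(n,M)$ has no complex component tends to one if $n/2-M\gg n^{2/3}$, and is bounded away from zero if $M\le n/2+O(n^{2/3})$~\cite{Brit,LPW}. Hence, for such $M$, every property which holds \aas for $G(n,M)$ also holds \aas for $A(n,M)$. In particular $L_1=O_p(n^{2/3})$.

In the rest of this section we assume that
\begin{equation}\label{eq:range}
M-n/2\gg n^{2/3},\qquad M\le n+o(n).
\end{equation}
Let $r$ be given by \eqref{eq:r}, and put
$$k_*=n-r,\qquad\ell_*=M-n+\frac r2=\kappa k_*r^{-2/3},\qquad\lambda_*=\frac{3\ell_*}{2k_*}=\frac{3\kappa}{2r^{2/3}}.$$
The second condition in \eqref{eq:range} forces $r\to\infty$, so $\ell_*=o(k_*)$. Then $k_*=2M-n-2\ell_*$ gives $k_*\sim2M-n$, and the first condition yields $\ell_*\to\infty$. Thus $(k_*,\ell_*)$ satisfies \eqref{eq:limit}. Note also that
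$$(\kappa k_*/\ell_*)^{3/2}=\gamma(2\lambda_*)^{-3/2}=r.$$

\subsection{The formula for $a(n,M)$}

Let $p(i)=2i^{i-2}e^{-i}/i!$. This is a probability distribution on the positive integers, with mean $2$ and $p(i)\sim\sqrt{2/\pi}\,i^{-5/2}$. Let $\Xi_m$ be a sum of $m$ independent variables with this distribution. By the central and local limit theorems for stable laws (see~\cite{IL}), the sequence $(\Xi_m-2m)/m^{2/3}$ is tight, and $\max_z\pr(\Xi_m=z)\le C(m+1)^{-2/3}$.

Let $q(i)$ be $e^{-i}/i!$ times the number of graphs on $[i]$ all of whose components are unicyclic, with $q(0)=1$. There are at most $i^i$ such graphs, so $q(i)\le1$. The generating functions of trees and unicyclic graphs (see~\cite{JKLP}) and \eqref{eq:u} give, as $\lambda\to0$,
\begin{equation}\label{eq:pq}
\begin{aligned}
\hat p(\lambda)&:=\sum_ip(i)e^{-\lambda i}=2u-u^2=e^{-2\lambda+O(\lambda^{3/2})},\\
\hat q(\lambda)&:=\sum_iq(i)e^{-\lambda i}=\frac{e^{-u/2-u^2/4}}{\sqrt{1-u}}=\Theta(\lambda^{-1/4}).
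\end{aligned}
\end{equation}
Let $\nu_m$ be the convolution of $q$ with the law of $\Xi_m$.

Suppose that a graph with $n$ vertices and $M$ edges has $m$ tree components, and $z$ vertices in components which are not complex. Then its complex part has
$$k=n-z\quad\text{vertices and excess}\quad\ell=M-n+m=\ell_*+m-r/2.$$
With this notation,
\begin{equation}\label{eq:Z}
a(n,M)=n!\,e^n\sum_mZ_m,\qquad Z_m=\frac{2^{-m}}{m!}\sum_z\nu_m(z)f(n-z,\ell).
\end{equation}
Given $k$ and $\ell$, the complex part of $A(n,M)$ is distributed as $G_{k,\ell}$, up to relabeling.

\begin{lemma}\label{lem:local}
For small $\lambda>0$ and all $m,z$,
$$e^{-\lambda z}\nu_m(z)\le C\lambda^{-1/4}(m+1)^{-2/3}\exp\big(-2\lambda m+Cm\lambda^{3/2}\big).$$
\end{lemma}

\begin{proof}
Write $\Xi_m-2m=Y_1+Y_2$, where $Y_1$ and $Y_2$ are independent centered sums of $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$ terms. We have $e^{-\lambda(Y_1+Y_2)}\le e^{-2\lambda Y_1}+e^{-2\lambda Y_2}$. For the term $e^{-2\lambda Y_1}$, condition on $Y_1$ and use the bound on the point probabilities of $Y_2$. Treat the other term symmetrically. With \eqref{eq:pq} this gives
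$$e^{-\lambda(z-2m)}\pr(\Xi_m=z)\le C(m+1)^{-2/3}e^{Cm\lambda^{3/2}}.$$
Convolution with $q$ multiplies the bound by $\hat q(\lambda)$.
\end{proof}

\subsection{Supercritical phase and second critical range}

\begin{theorem}\label{thm:main}
Let $\A$ be admissible and let $M$ satisfy \eqref{eq:range}. Then
$$a(n,M)=n!\,e^n\,r^{M-n-1}\exp\Big(\frac r2+\Big(\frac32+o(1)\Big)\ell_*\Big),$$
and $A(n,M)$ has the following properties.
\begin{itemize}
\item[(i)] A.a.s.\ $L_1=(1+o(1))k_*$ and $n-L_1=(1+o(1))r$. The largest component has \aas excess $(1+o(1))\ell_*$ and a core with $(1+o(1))\sqrt{3k_*\ell_*}$ vertices.
\item[(ii)] A.a.s.\ there are $(1/2+o(1))r$ components. For every fixed $i\ge2$ we have $L_i=\Theta_p(r^{2/3})$. The complex components other than the largest have total excess $O_p(1)$.
\item[(iii)] For fixed $x>0$, the number of tree components with at least $xr^{2/3}$ vertices converges in distribution to a Poisson variable with mean
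$$\frac1{\sqrt{2\pi}}\int_x^\infty y^{-5/2}e^{-3\kappa y/2}\,dy.$$
\end{itemize}
\end{theorem}

\begin{proof}
Put $Z_*=r^{M-n-1}e^{r/2+3\ell_*/2}$.

\emph{Step 1: a lower bound.} Take $m=\lfloor r/2\rfloor$, so that $\ell=\ell_*+O(1)$. Let $C_0$ be a large constant. Then $\pr(|\Xi_m-2m|\le C_0r^{2/3})\ge1/2$, and by \eqref{eq:pq},
$$\sum_{i\le C_0r^{2/3}}q(i)\ge\hat q(\lambda_*)-e^{-3\kappa C_0/4}\hat q(\lambda_*/2)\ge cr^{1/6}.$$
Since $r^{2/3}=o(k_*)$, Theorem~\ref{thm:ratio}(i) gives $f(n-z,\ell)=r^{\ell-2/3}e^{3\ell_*/2+o(\ell_*)}$ whenever $z=r+O(r^{2/3})$. Also $(r/2)^m/m!=\Theta(r^{-1/2}e^{r/2})$. Hence $Z_m\ge Z_*e^{-o(\ell_*)}$.

\emph{Step 2: the complex part.} Let $\lambda=\beta\lambda_*$ with $\beta\in[1/2,2]$. For every $m$ with $\ell\ge0$,
\begin{equation}\label{eq:chernoff}
Z_m\le\frac{2^{-m}}{m!}\,e^{\lambda n}F_\ell(\lambda)\max_ze^{-\lambda z}\nu_m(z).
\end{equation}
We bound the last factor by Lemma~\ref{lem:local}, and make the following observations.
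\begin{itemize}
\item By Lemma~\ref{lem:laplace}(i), $F_\ell(\lambda)\le(r\beta^{-3/2})^\ell e^{o(\ell+\ell_*)}$.
\item $2^{-m}r^\ell/m!=r^{M-n}(r/2)^m/m!\le Cr^{M-n-1/2}e^{r/2}$.
\item Since $n-2m=k_*-2(\ell-\ell_*)$, we have $\lambda(n-2m)=3\beta\ell_*/2+o(\ell+\ell_*)$.
\item $m\lambda^{3/2}=O(1+\ell/r)=o(\ell+\ell_*)$.
\item $(m+1)^{-2/3}\le r^{-2/3}e^{o(\ell_*)}$. This is clear if $m\ge r/4$, and otherwise $\ell_*>r/4$.
\end{itemize}
Together they give, uniformly in $m$,
\begin{equation}\label{eq:rate}
Z_m\le Z_*\exp\Big(\frac32\big((\beta-1)\ell_*-\ell\log\beta\big)+o(\ell+\ell_*)\Big).
\end{equation}
Fix $\eps\in(0,1/2)$. For $\ell\ge(1+\eps)\ell_*$ take $\beta=1+\eps$; the exponent is then at most $-c_\eps\ell$. For $\ell\le(1-\eps)\ell_*$ take $\beta=1-\eps$; it is then at most $-c_\eps\ell_*$. For the remaining $\ell$ take $\beta=1$. With Step~1 this proves the formula for $a(n,M)$, and shows that \aas $\ell\sim\ell_*$.

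Now let $\ell\sim\ell_*$, and restrict $Z_m$ to $k\ge(1+\eps)k_*$ or to $k\le(1-\eps)k_*$. Use \eqref{eq:chernoff} with $\lambda=\lambda_*$ and with $F_\ell(\lambda_*)$ replaced by the corresponding part of its sum. This part is at most
$$e^{\mp3\eps\ell_*/2}F_\ell\Big(\frac{\lambda_*}{1\pm\eps}\Big)\le r^\ell\exp\Big(\frac32\big(\log(1\pm\eps)\mp\eps+o(1)\big)\ell_*\Big).$$
Since $\log(1\pm\eps)<\pm\eps$, these terms are negligible as well. So, if $\eps_n\to0$ slowly enough, then \aas
\begin{equation}\label{eq:window}
|k-k_*|\le\eps_nk_*,\qquad|\ell-\ell_*|\le\eps_n\ell_*.
\end{equation}
We may assume that $\eps_n\ell_*\to\infty$ and $\eps_n\ge n^{-1/5}$. By Theorem~\ref{thm:ratio}, uniformly in the range \eqref{eq:window},
\begin{equation}\label{eq:ratios}
\frac{f(k-1,\ell)}{f(k,\ell)}=e^{-(1+o(1))\lambda_*},\qquad\frac{f(k,\ell+1)}{f(k,\ell)}=(1+o(1))r.
\end{equation}

\emph{Step 3: the number of trees.} We show that \aas $m\sim r/2$. If $\ell_*\le r$, this follows from \eqref{eq:window}, because $m-r/2=\ell-\ell_*$.

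So let $\ell_*>r$, which implies $r=O(n^{3/5})$. The first condition in \eqref{eq:window} now reads $z\le z_0$, where $z_0=r+\eps_nk_*\sim\eps_nn$. The second implies $m=o(z_0)$. Let $Z'_m$ be the part of $Z_m$ with $z\le z_0$. Then
$$Z'_{m+1}=\frac{2^{-m}}{2(m+1)\,m!}\sum_{z\le z_0}\nu_m(z)\sum_{i\le z_0-z}p(i)f(n-z-i,\ell+1).$$
By \eqref{eq:ratios}, the inner sum is at most $(1+o(1))rf(n-z,\ell)$. If $I$ is fixed and $z\le z_0-I$, it is at least $(1-o(1))rf(n-z,\ell)\sum_{i\le I}p(i)$.

The terms with $z_0-I<z\le z_0$ form a negligible part of $Z'_m$. Indeed, $f(n-z,\ell)$ decreases with $z$ in our range, and these values of $z$ have $\nu_m$-measure at most $I$. On the other hand,
$$\sum_{z\le z_0-I}\nu_m(z)\ge\pr(\Xi_m\le z_0/2)\sum_{i\le z_0/3}q(i)\to\infty.$$
Letting $I\to\infty$, we obtain
$$\frac{Z'_{m+1}}{Z'_m}=(1+o(1))\frac{r}{2(m+1)}$$
uniformly for the values of $m$ allowed by \eqref{eq:window}. These values form an interval around $r/2$, and $r\to\infty$. So the sequence $Z'_m$ decays geometrically outside $(1\pm\eps)r/2$ for every fixed $\eps>0$, and \aas $m\sim r/2$.

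\emph{Step 4: trees and unicyclic components.} Condition on \eqref{eq:window} and on a value $m\sim r/2$. Consider a reference model with $m$ independent trees, each of size $i$ with probability $p(i)e^{-\lambda_*i}/\hat p(\lambda_*)$. Its unicyclic part is independent of them and has size $i$ with probability $q(i)e^{-\lambda_*i}/\hat q(\lambda_*)$. Let $z$ be the total size. By \eqref{eq:pq} and $m\lambda_*^{3/2}=O(1)$, in this model
\begin{equation}\label{eq:mgf}
\E\exp\big(\pm\lambda_*(z-2m)/2\big)=O(1).
\end{equation}
In particular it satisfies \eqref{eq:window} with probability $1-o(1)$, because $\lambda_*\eps_nk_*\to\infty$.

By \eqref{eq:Z} and \eqref{eq:ratios}, the true law of these sizes has a density with respect to the reference law. It vanishes outside \eqref{eq:window}, and inside it is proportional to
$$\frac{f(n-z,\ell)}{f(n-2m,\ell)}\,e^{\lambda_*(z-2m)}=\exp\big(o(1)\,\lambda_*(z-2m)\big).$$
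By \eqref{eq:mgf} this tends to one in $L^1$. So the total variation distance between the two laws tends to zero.

Consequently $z=2m+O_p(r^{2/3})\sim r$, and the unicyclic components have $O_p(r^{2/3})$ vertices in total. In the reference model the number of trees with at least $xr^{2/3}$ vertices is binomial, and its mean tends to the integral in (iii). This proves (iii). The integral tends to $0$ as $x\to\infty$ and to $\infty$ as $x\to0$. So, for each fixed $i$, the $i$-th largest tree has $\Theta_p(r^{2/3})$ vertices.

Finally, apply Theorem~\ref{thm:giant} to the complex part. Since $k/\ell=\Theta(r^{2/3})$ and $r^{2/3}=o(k_*)$, we get (i) and (ii).
\end{proof}

\subsection{The chromatic number}

The \emph{3-core} of a graph is its maximal subgraph of minimum degree at least three.

\begin{theorem}\label{thm:chi}
Let $\A$ be the class of graphs embeddable in a fixed surface, and let $M=n+t$ satisfy \eqref{eq:range}.
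\begin{itemize}
\item[(i)] If $\limsup t/n^{7/9}\le0$, then \aas the 3-core of $A(n,M)$ is empty, and so $\chi\le3$.
\item[(ii)] If $t\sim cn^{7/9}$ with $c>0$, then \aas the 3-core is a disjoint union of copies of $K_4$. Their number converges in distribution to a Poisson variable with mean $\frac16(c/\kappa)^{9/2}$. In particular, \aas $\chi\le4$, with equality exactly when there is a copy of $K_4$.
\item[(iii)] If $t\gg n^{7/9}$, then \aas $A(n,M)$ contains $K_4$.
\end{itemize}
\end{theorem}

For the sphere and $M\ge(1+\eps)n$, the presence of $K_4$ was already known~\cite{KL,Dow}. Together with the Four Color Theorem, Theorem~\ref{thm:chi} therefore proves the conjecture of~\cite{KL} on the chromatic number.

\begin{proof}
The 3-core of $A(n,M)$ is the 3-core of the skeleton $S$ of its complex part. We condition on a pair $(k,\ell)$ satisfying \eqref{eq:window}, and put $w=\sqrt{k/3\ell}$. Then $w\to\infty$ and $\Gamma=\gamma w^3\sim r$. By \eqref{eq:r}, the quantity
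$$\zeta=\frac{k}{6\Gamma^3}=\frac{\ell}{2\gamma^3w^7}$$
tends to $0$, to $\frac16(c/\kappa)^{9/2}$, and to $\infty$ in the three cases, respectively. Call $S$ \emph{regular} if $d(S)\le\delta_n\ell$, where $\delta_n\to0$ slowly. By Theorem~\ref{thm:ratio}, \aas $S$ is regular.

Delete from $S$ the inner vertices of all long threads, and call the components of the remaining graph \emph{clusters}. If a cluster $Q$ has cycle rank $\rho$ and contains $s$ ends of long threads, put
$$d(Q)=3(\rho-1)+s.$$

\emph{Step 1: pendant copies of $K_4$.} Let $Y$ be the number of clusters which are isomorphic to $K_4$ and have $s=1$. Replacing such a cluster by a long loop creates a stalked loop, and on a surface this operation can always be reversed. It decreases the excess by $2$ and increases $b$ by $1$. It also replaces the $6$ automorphisms of the rooted $K_4$ by the $2$ automorphisms of the loop.

If a stalked loop is not a bud, then either it lies in a dumbbell component, or its stalk ends at a vertex which has degree at least four or meets a short thread. There are $O(d(S))$ loops of the latter kind. So by Theorems~\ref{thm:ratio}(iii) and~\ref{thm:giant}(i), the number of stalked loops is \aas $(\mu+o(1))\ell$. It never exceeds $3\ell$.

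Apply the replacement to an ordered $p$-tuple of clusters, for fixed $p$. By Lemma~\ref{lem:phi}(iii) and Theorem~\ref{thm:ratio}(iii),
$$\E\big[(Y)_p\,;\,S\text{ regular}\big]\sim\Big(\frac26\cdot\frac{\mu\ell}{w}\Big)^p\frac{f(k,\ell-2p)}{f(k,\ell)}\sim\Big(\frac{\mu\ell}{3w\Gamma^2}\Big)^p=\zeta^p.$$
Thus $Y$ is asymptotically Poisson with mean $\zeta$ when $\zeta$ is bounded. When $\zeta\to\infty$, Chebyshev's inequality shows that \aas $Y>0$, which proves (iii).

\emph{Step 2: other clusters.} Fix $\rho\ge3$ and $s\ge0$, and let $d=3(\rho-1)+s$. We claim that
\begin{equation}\label{eq:cluster}
\E\big[\text{number of clusters with parameters }\rho,s\,;\,S\text{ regular}\big]\le\ell\,(C/w)^d,
\end{equation}
with $C$ independent of $\rho$ and $s$. The proof undoes contractions, in the spirit of the shrinking argument of~\cite{KL}.

Let $Q$ be such a cluster. Its branch vertices have degree at least three, so it has at most $d$ short threads, and hence $O(d)$ edges. Embed $S$ in the surface and take a disc around a spanning tree of $Q$. Number the $s$ ends of long threads in their cyclic order around the disc.

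Delete $Q$ and draw in the disc a fixed cubic caterpillar with $s+\rho$ leaves. Its first $s$ leaf edges continue the numbered threads in order, and its other $\rho$ leaves carry loops. Make all the new threads long, and shorten threads to $D$ inner vertices where necessary. We obtain a skeleton $S'\in\A$ with the same excess, with $b(S')=b(S)+d$ and $v(S')=v(S)+O(d)$. If $S$ is regular, then $d$ applications of Lemma~\ref{lem:phi}(iii) give
$$\phi_k(S)\le(2/w)^d\phi_k(S').$$

The pair $(S,Q)$ is determined by two objects: the graph $S-Q$ with its $s$ numbered ends, and the graph $Q$ with $s$ numbered pendant edges. Every automorphism of the first object extends to $(S,Q)$.

The second object is described by a rooted map of bounded Euler genus with $O(d)$ edges, together with a spanning tree. The number of such rooted maps grows at most exponentially with the number of edges~\cite{BC}. So there are at most $C^d$ possibilities for it.

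The first object is recovered from $S'$ by marking, vertex by vertex, a copy of the inserted graph together with its $s$ ends. The inserted graph is connected and has $O(d)$ vertices, all of degree at most three in $S'$. So $S'$ has at most $\ell C^d$ such markings. Summing $\phi_k(S')/\aut(S')$ over all $S'$ gives \eqref{eq:cluster}.

\emph{Step 3: the 3-core.} Suppose that $\zeta=O(1)$. Each component of the 3-core lies in a single cluster. A connected graph with $v$ vertices and minimum degree at least three has cycle rank at least $v/2+1$. This is at least $3$, with equality only for $K_4$. So a cluster which meets the 3-core has $\rho\ge3$.

By \eqref{eq:cluster}, the expected number of such clusters with $d\ge8$ in a regular skeleton is
$$O(\ell w^{-8})=O(\zeta/w)=o(1).$$
If $d\le7$, then $\rho=3$ and $s\le1$. The cluster then contains $K_4$ and has no further cycle. It has no further branch vertex either, since this would force $s\ge2$. So the cluster equals $K_4$.

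If $s=0$, it is a component of $S$. Deleting it and using Lemma~\ref{lem:phi}(iii), we see that a regular skeleton has such a component with probability $O(f(k,\ell-2)/f(k,\ell))=o(1)$.

Hence \aas the 3-core consists exactly of the $Y$ copies of $K_4$ from Step~1. A coloring of the 3-core with at least three colors extends greedily to the whole graph. This proves (i) and (ii).
\end{proof}

\section{Concluding remarks}

The constant $\kappa$ depends only on the cubic multigraphs all of whose subdivisions lie in $\A$, so different classes may share it. For outerplanar graphs these multigraphs are the cubic cacti. Counted by cycle rank, the planted ones have a generating function $P(y)$ which satisfies
$$P=\frac{P^2}2+\frac{y}{2(1-P)}.$$
Its singularity is at $y=2/3^{3/2}$. Hence $\gamma=3^{3/2}/2$ and $\kappa=2^{-2/3}$.

Some assumption on cycles is necessary, since forests have no second critical period. Among the classes with 2-connected excluded minors, our results leave out only those which exclude a cycle. Suppose that triangles are allowed but long cycles are not. Then a cycle can be placed in $\Theta(n)$ ways at a cost of $1/r$, which suggests an excess of order $n/r$ and a second critical period of width $n^{1/2}$. This is only a heuristic, and we have not proved it.

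The factor $e^{o(\ell_*)}$ in our formula for $a(n,M)$ hides the subexponential behavior of $\sigma(\ell,0)$. The structural results show that this behavior has no effect on the first-order evolution. We have not considered complex graphs of linear excess, so our proof of the Giant Conjecture does not cover $\ell=\Theta(k)$.

Step~1 in the proof of Theorem~\ref{thm:chi} works in every admissible class to which $K_4$ can be added freely as a component. So in all these classes $K_4$ is present once $n^{7/9}\ll M-n\ll n$. Step~2 uses the embedding to split vertices of large degree. It would be interesting to know whether $n+\Theta(n^{7/9})$ is the threshold for chromatic number four in all of them.

\end{document}
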